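# Constant slope models and Hölder continuity of entropy for interval maps with infinitely many turning points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the theorems of Parry and Milnor–Thurston to all $C^\infty$ interval maps of positive entropy, and to $C^r$ maps above a sharp entropy threshold. We deduce that topological entropy is locally Hölder continuous on these classes. For arbitrary continuous locally eventually onto maps, we show that the exponential of the entropy is the infimum of the Lipschitz constants in the conjugacy class, and that recurrence implies conjugacy to a map of constant slope. None of these results assumes a Markov partition or restricts the set of turning points. Finally, for transient Markov maps, the set of possible slopes can be any analytic subset of $[4,\infty)$, and the existence of a constant slope model is not a Borel property.

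## 1. Introduction

A *map* is a continuous self-map of $I=[0,1]$. We write $h(f)$ for topological entropy and put $\lambda(f)=e^{h(f)}$. A *semiconjugacy* is always a continuous nondecreasing surjection of $I$.

A map $G$ has *constant slope* $s$ if it is Lipschitz and $|G'|=s$ almost everywhere. For countably piecewise monotone maps this is the usual notion. A map $f$ is *linearizable* if it is conjugate to a map of constant slope $\lambda(f)$. It is *leo* (locally eventually onto) if every nondegenerate interval has an iterate equal to $I$.

### Previous results

Parry [Pa] and Milnor–Thurston [MT] proved that a map with finitely many turning points and positive entropy is semiconjugate to a map of constant slope $\lambda(f)$. If it is transitive, it is linearizable.

With infinitely many turning points this can fail [MR1, BB], and the positive results concern countably piecewise monotone *Markov* maps. Bobok [Bo] reduced that case to finding a summable eigenvector of the transition matrix. Bobok and Bruin [BB] proved that leo Markov maps that are recurrent in the sense of Vere-Jones [VJ] are linearizable. Misiurewicz and Roth [MR2] treated models on the extended real line, and Roth [Ro] studied uniqueness.

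Bobok and Roth [BR] showed that $\lambda(f)$ is the infimum of the Lipschitz constants in the conjugacy class for positive-entropy maps that are piecewise monotone, $C^\infty$, or leo and Markov. This can fail for mixing Markov maps. Outside these classes, they quote a theorem of Bobok that gives a Lipschitz *extension* of certain mixing maps, rather than a conjugate map.

Entropy is lower semicontinuous in the uniform norm (Misiurewicz, see [ALM]). It is continuous in the $C^\infty$ topology by Yomdin [Yo]. Burguet [Bur] proved continuity in the $C^r$ topology at maps satisfying (1) below. Hölder continuity is known for smooth unimodal families [Gu], with refinements in [Ti, DM], and for certain piecewise expanding maps with holes [BaR].

### New results

For real $r>1$ write $r=k+\beta$, with $k$ an integer and $0<\beta\le1$. Let $C^r$ be the space of $C^k$ maps with $\beta$-Hölder $k$-th derivative, with the usual norm. For integer $r$ it contains all $r$ times continuously differentiable maps. Put $R(f)=\lim \frac1n\log^+\|(f^n)'\|_\infty$, and consider the condition
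$$h(f)>R(f)/r. \tag{1}$$
Every $C^\infty$ map of positive entropy satisfies (1) for large $r$.

**Theorem A.** *Let $f\in C^r$ satisfy (1).*

1. *There is a semiconjugacy $\psi$ from $f$ to a map $G$ of constant slope $\lambda(f)$, with $h(G)=h(f)$. The map $G$ is affine on each component of an open set of full measure. Given $0<\gamma<h(f)/R(f)$, one can take $\psi$ to be $\gamma$-Hölder.*
2. *If $f$ is transitive, then $\psi$ is a homeomorphism. It is the only increasing homeomorphism conjugating $f$ to a $\lambda(f)$-Lipschitz map.*

*The threshold is sharp: for every $r>1$ there is a leo $C^r$ map with $h=R/r$ that is not semiconjugate to any map of constant slope.*

**Theorem B.** *Let $f_0\in C^r$ satisfy (1). There are a $C^r$ neighbourhood $\mathcal U$ of $f_0$ and constants $C,\kappa>0$ such that*
$$h(g)\ge h(f)-C\|f-g\|_\infty^\kappa$$
*for all $f\in\mathcal U$ and all continuous maps $g$. Hence $|h(f)-h(g)|\le C\|f-g\|_\infty^\kappa$ for $f,g\in\mathcal U$.*

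In particular, entropy is locally Hölder wherever it is positive in every smooth family of $C^\infty$ interval maps.

The next theorem needs no smoothness. An *extended interval* is a closed subinterval of $[-\infty,\infty]$. Metric conditions on it refer to its finite points. Section 5 defines recurrence for all mixing maps, in agreement with Vere-Jones recurrence in the Markov case.

**Theorem C.** *Let $f$ be topologically mixing, with $\lambda=\lambda(f)<\infty$.*

1. *For every $s>\lambda$, and for no $s<\lambda$, the map $f$ is conjugate to an $s$-Lipschitz map of an extended interval. If $f$ is leo, the interval is bounded.*
2. *If $f$ is leo and $\varepsilon>0$, then $f$ is conjugate to a Lipschitz map $G$ of $I$ with the following property. For some $s\in(\lambda,\lambda+\varepsilon)$, we have $|G'|=s$ on a set of measure greater than $1-\varepsilon$, and $G'=0$ almost everywhere else.*
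3. *If $f$ is recurrent, it is conjugate to a map of constant slope $\lambda$ on an extended interval. If it is also leo, it is linearizable.*

Thus a leo map is conjugate to a Lipschitz map if and only if its entropy is finite.

The last theorem shows that the remaining, transient, case admits no Borel criterion. Let $\mathcal S(f)$ be the set of $s$ such that $f$ is conjugate to a map of $I$ with constant slope $s$. Recall that a set is *analytic* if it is a continuous image of a Borel subset of a Polish space.

**Theorem D.** *A set $S\subset[4,\infty)$ equals $\mathcal S(f)$ for some leo countably piecewise monotone Markov map $f$ if and only if $S$ is analytic. Moreover, there is a uniformly compact family of such maps, all transient with entropy $\log4$, whose linearizable members form a non-Borel set.*

To my knowledge all four theorems are new. I do not optimize $\kappa$, and I do not claim that Theorem C(1) holds with $s=\lambda$.

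## 2. Preliminaries

A *$p$-horseshoe* of a map is a nondegenerate closed interval $J$ together with $p$ closed subintervals that have disjoint interiors and whose images contain $J$. We use the following classical facts [ALM, Chapter 4], [MS].

- **(F1)** $h(f)$ is the supremum of $0$ and the numbers $\frac1n\log p$ such that $f^n$ has a $p$-horseshoe. Entropy is lower semicontinuous in the uniform norm.
- **(F2)** An $s$-Lipschitz map has entropy at most $\log^+s$.
- **(F3)** If $f$ has finitely many pieces of (not necessarily strict) monotonicity and $h(f)>0$, then $(\operatorname{Var}f^n)^{1/n}\to\lambda(f)$.

As in [MR1], we work with pull-backs of nonatomic measures:
$$f^*\mu(A)=\int\#\big(A\cap f^{-1}(y)\big)\,d\mu(y).$$
The measure $f^*\mu$ is nonatomic, and $(f^n)^*=(f^*)^n$.

**Lemma 1.** *Let $m$ be a nonatomic probability measure and put $\psi(x)=m([0,x])$. Then $f^*m\le sm$ if and only if $\psi$ semiconjugates $f$ to an $s$-Lipschitz map $G$. In that case $|G'|\circ\psi$ is the density of $f^*m$ with respect to $m$. In particular, $G$ has constant slope $s$ if and only if $f^*m=sm$. If $f$ is transitive and $f^*m\le sm$, then $m$ has full support.*

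*Proof.* Banach's indicatrix formula gives $f^*m(J)=\operatorname{Var}(\psi\circ f|_J)$ for intervals $J$. So $f^*m\le sm$ is equivalent to
$$|\psi(fx)-\psi(fy)|\le s|\psi(x)-\psi(y)|\quad\text{for all }x,y.$$
This inequality defines $G$, and $\operatorname{Var}(G|_{\psi J})=f^*m(J)$ identifies the density.

Suppose $f$ is transitive and $m(J)=0$ for a nondegenerate interval $J$. Then $\bigcup_n f^nJ$ is null. But this set is a dense finite union of intervals, because some iterate of $J$ meets $J$. Its complement is therefore finite, a contradiction. ∎

## 3. Smooth maps: a Hölder eigenmeasure

For $F\in C^r$, let $\operatorname{Crit}F=\{F'=0\}$. The *laps of $F$ in $J$* are the components of $J\setminus\operatorname{Crit}F$. Sums indexed by $Z\subset J$ run over these laps.

The following estimate is of a known type; compare [LP] and the use of Rolle's theorem in [Buz].

**Lemma 2.** *Let $B$ be the $\beta$-Hölder constant of $F^{(k)}$, and let $1/r<a\le1$. For every closed interval $J$,*
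$$\sum_{Z\subset J}|FZ|^a\le k\big(\|F'\|_\infty|J|\big)^a+2kB^a|J|^{ra}.$$
*Moreover, $F(\operatorname{Crit}F)$ has zero $a$-dimensional Hausdorff measure.*

*Proof.* If an interval $W$ contains $k$ critical points, then each of $F',\dots,F^{(k)}$ vanishes somewhere in $W$. Hence $|FW|\le B|W|^r$.

If $J$ contains fewer than $k$ critical points, it has at most $k$ laps, and the first term suffices.

Otherwise, consider finitely many laps. Cut $J$ at a finite set of at least $k$ critical points that includes all critical endpoints of these laps. Each piece lies in a union $W$ of at most $k$ consecutive closed pieces containing $k$ critical points. Choose one such $W$ for each piece. Every piece belongs to at most $2k$ of the chosen unions. Since $ra>1$, the sum over our laps is at most $B^a\sum|W|^{ra}\le2kB^a|J|^{ra}$.

For the last claim, divide $I$ into $n$ equal intervals. Those with fewer than $k$ critical points contribute finitely many critical values. For the others, $\sum|FW|^a\le B^an^{1-ra}\to0$. ∎

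Put $\|\mu\|_\gamma=\sup_J\mu(J)/|J|^\gamma$. If this is finite for some $\gamma\in(1/r,1]$, the critical values are $\mu$-null. Therefore
$$F^*\mu(\operatorname{Crit}F)=0,\qquad F^*\mu(J)=\sum_{Z\subset J}\mu(FZ). \tag{2}$$

**Choice of constants.** Let $f_0$ satisfy (1), and recall that $h(f_0)\le R(f_0)$. Choose
$$\frac1r<\alpha<\gamma<\frac{h(f_0)}{R(f_0)},\qquad e^{\gamma R(f_0)}<\lambda_0<\lambda(f_0).$$
Then choose an integer $N$ and $D\ge1$ such that $\|(f_0^N)'\|_\infty<D$ and
$$\theta:=2kD^\gamma\le\lambda_0^N/8.$$
By (F1), there is a bounded $C^r$ neighbourhood $\mathcal U$ of $f_0$ on which $\lambda(f)>\lambda_0$ and $\|(f^N)'\|_\infty<D$.

For $f\in\mathcal U$ write $F=f^N$. These maps are bounded in $C^r$. So Lemma 2 gives $\delta\in(0,1)$, independent of $f$, such that
$$\sum_{Z\subset J}|FZ|^a\le\theta|J|^a\qquad\text{for }|J|\le\delta,\ a\in\{\alpha,\gamma\}. \tag{3}$$
Put $H=\delta^{-\gamma}$.

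**Proposition 3.** *For every $f\in\mathcal U$ there is a probability measure $m$ with*
$$f^*m=\lambda(f)m,\qquad\|m\|_\gamma\le H,\qquad m(\operatorname{Crit}f)=0.$$

*Proof.* Write $\lambda=\lambda(f)$.

*Step 1: approximation from below.* Divide $I$ into $j$ equal intervals. On such an interval $[a,b]$ with $f(a)\le f(b)$, put
$$f_j(x)=\min\Big\{f(b),\ \max_{[a,x]}f\Big\}.$$
If $f(a)>f(b)$, interchange min and max.

The maps $f_j$ are continuous and piecewise monotone, and they converge uniformly to $f$. On the open set $\{f_j\ne f\}$ the map $f_j$ is locally constant, so it takes only countably many values there. This has two consequences.

First, $f_j^*\mu\le f^*\mu$ for every nonatomic $\mu$.

Second, a nonatomic $f_j$-invariant measure gives no mass to $\{f_j\ne f\}$. It is therefore $f$-invariant, with the same entropy. The variational principle gives $h(f_j)\le h(f)$, and then (F1) gives $\lambda_j:=\lambda(f_j)\to\lambda$.

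*Step 2: approximate eigenmeasures.* For large $j$, choose $s_j\in(\lambda_0,\lambda_j)$ with $\lambda_j/s_j<1+1/j$. Put
$$\sigma_M=\sum_{n=0}^{M-1}s_j^{-n}(f_j^*)^n\mathrm{Leb},\qquad S_M=\sigma_M(I).$$
By (F3), $S_M^{1/M}\to\lambda_j/s_j$. Hence some $M$ satisfies $S_M\ge j$ and $S_{M+1}\le(1+1/j)S_M$. Set $m_j=\sigma_M/S_M$. Telescoping gives, in total variation norm,
$$\|s_j^{-1}f_j^*m_j-m_j\|\le2/j. \tag{4}$$

*Step 3: a uniform Hölder bound.* The measure $m_j$ has bounded density, so $\|m_j\|_\gamma<\infty$. By Step 1,
$$m_j\le\sigma_N/j+\lambda_0^{-N}F^*m_j,$$
and the density of $\sigma_N$ is bounded by a constant $C_0$ independent of $j$. For $|J|\le\delta$, formulas (2) and (3) give
$$m_j(J)\le\big(C_0/j+\tfrac18\|m_j\|_\gamma\big)|J|^\gamma.$$
For $|J|>\delta$ we have $m_j(J)\le1\le H|J|^\gamma$. Thus $\|m_j\|_\gamma\le H$ for large $j$.

Along a subsequence, the distribution functions converge uniformly to that of a probability measure $m$ with $\|m\|_\gamma\le H$.

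*Step 4: no mass is lost.* Let $K$ be a compact interval disjoint from $\operatorname{Crit}f$. For large $j$ we have $f_j=f$ on $K$, so (4) gives $m(fK)=\lambda m(K)$. Thus $f^*m=\lambda m$ off $\operatorname{Crit}f$.

Now let $Z$ run over the laps of $f$. We have $m_j(fZ)\le H|fZ|^\gamma$, and these bounds are summable by Lemma 2. By (4), (2) and dominated convergence,
$$\lambda=\lim_j f_j^*m_j(I)\le\lim_j\sum_Zm_j(fZ)=\sum_Zm(fZ)=\lambda\,m(I\setminus\operatorname{Crit}f).$$
Hence $m(\operatorname{Crit}f)=0$. Together with (2), this proves $f^*m=\lambda m$. ∎

By Lemma 1, $m$ defines a $\gamma$-Hölder semiconjugacy $\psi$ to a map $G$ of constant slope $\lambda(f)$. The map $G$ is affine on $\psi(Z)$ for every lap $Z$ of $f$, and these intervals have total length 1. This proves Theorem A(1), except for the equality $h(G)=h(f)$.

## 4. Stability, uniqueness and sharpness

Keep the notation of Section 3. Put $\Lambda=\lambda(f)^N$, so that $\Lambda\ge8\theta$ and $F^*m=\Lambda m$. Fix a partition $\mathcal P$ of $I$ into $q$ equal closed intervals of length at most $\delta$.

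### 4.1. Proof of Theorem B

We build a finite covering graph for the perturbed map, together with a subeigenvector. The argument is in the spirit of the perturbation theory of Keller and Liverani [KL], but uses no results from it.

Put $\eta=1-\alpha/\gamma$. For a Borel subset $E$ of an interval $K$,
$$m(E)\le m(E)^\eta m(K)^{\alpha/\gamma}\le H\,m(E)^\eta|K|^\alpha. \tag{5}$$

Let $\widetilde F=g^N$. The maps in $\mathcal U$ are uniformly Lipschitz, so $\|F-\widetilde F\|_\infty\le C'\|f-g\|_\infty$ with $C'$ depending only on $\mathcal U$. Also, $h$ is bounded on $\mathcal U$. It therefore suffices to treat the case
$$\|F-\widetilde F\|_\infty\le\varepsilon,$$
where $\varepsilon>0$ is below a threshold depending only on $\mathcal U$.

*Step 1: a gap among the masses.* Put $\tau_i=\varepsilon^{\gamma(\eta/2)^i}$ for $0\le i\le q+1$. One of the $q+1$ intervals $(\tau_i,\tau_{i+1}]$ contains none of the $q$ numbers $m(P)$, $P\in\mathcal P$. Let $\tau$ be its right endpoint.

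Call $P$ *heavy* if $m(P)>\tau$, and *light* otherwise. With $\kappa=\gamma(\eta/2)^{q+1}$, we have
$$m(P)\le\tau^{2/\eta}\ \text{ for light }P,\qquad\varepsilon^\gamma\le\tau^{2/\eta},\qquad\tau\le\varepsilon^\kappa.$$

*Step 2: the graph.* Fix a finite grid of mesh at most $\varepsilon$ that contains the endpoints of $\mathcal P$. A *state* is a nondegenerate closed interval that has grid endpoints and lies in a heavy element.

Let $J$ be a state, let $Z$ be a lap of $F$ in $J$, and put $K=F(\overline Z)$. Remove a segment of length $\varepsilon$ from each end of $K$, and round inwards to the grid. The nondegenerate intersections of what remains with the heavy elements are the *children of $J$ through $Z$*. They are states contained in $\widetilde F(\overline Z)$. Only finitely many laps produce children.

Let $A_{JJ'}$ be the number of times that $J'$ occurs as a child of $J$.

The part of $K$ not covered by children has measure at most
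$$2H(2\varepsilon)^\gamma+q\tau^{2/\eta}\le(4H+q)\tau^{2/\eta}.$$
By (5), its measure is also at most $C_1\tau^2|K|^\alpha$, where $C_1=H(4H+q)$. Summing over $Z$ and using (2) and (3), we get
$$\sum_{J'}A_{JJ'}\,m(J')\ge\Lambda m(J)-C_1\tau^2\theta|J|^\alpha. \tag{6}$$

At most two children through $Z$ are not entire heavy elements, and at most $m(K)/\tau$ are entire heavy elements. Hence
$$\sum_{J'}A_{JJ'}|J'|^\alpha\le2\theta|J|^\alpha+\Lambda m(J)/\tau. \tag{7}$$

*Step 3: a subeigenvector.* Define
$$w(J)=m(J)-C_1\tau^2|J|^\alpha,\qquad\rho=\Lambda(1-C_1\tau).$$
For small $\varepsilon$ we have $C_1\tau\le\frac12$, so $\rho\ge3\theta$. By (6) and (7),
$$(Aw)(J)\ge\rho\,m(J)-3\theta C_1\tau^2|J|^\alpha\ge\rho\,w(J).$$

An element of $\mathcal P$ of largest mass has mass at least $1/q$. For small $\varepsilon$ it is therefore a state with $w>0$. Restrict $A$ to the states with $w>0$. This preserves the inequality $Aw\ge\rho w$, so the restricted matrix, still denoted $A$, has spectral radius at least $\rho$.

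*Step 4: horseshoes.* For each child through $Z$, choose a minimal closed subinterval of $\overline Z$ that $\widetilde F$ maps onto it. Its interior maps into the interior of the child. Hence the chosen subintervals of $J$ have pairwise disjoint interiors.

By induction, $\widetilde F^n$ has an $(A^n)_{JJ}$-horseshoe on $J$. The spectral radius of $A$ is $\limsup(\operatorname{tr}A^n)^{1/n}$, so (F1) gives
$$Nh(g)\ge\log\rho\ge Nh(f)-2C_1\varepsilon^\kappa.$$
This proves Theorem B. ∎

### 4.2. The entropy of the model

Apply the construction above with $g=f$ and arbitrarily small $\varepsilon$. The states used in Step 4 have $m(J)>0$. So $\psi$ sends the resulting horseshoes to horseshoes of $G^{Nn}$ with the same number of branches. Thus $h(G)\ge h(f)$. The reverse inequality holds for every factor. This completes the proof of Theorem A(1). ∎

### 4.3. Uniqueness

Let $f$ be transitive. By Lemma 1, $\psi$ is a homeomorphism and $c=\min_{P\in\mathcal P}m(P)$ is positive. We use a growth argument of the kind familiar from hyperbolic dynamics with singularities.

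Start with a nondegenerate interval $J$ contained in an element of $\mathcal P$. Repeatedly cut into laps of $F$, apply $F$, and cut by $\mathcal P$. After $n$ steps we have intervals $F^nW$, where the intervals $W\subset J$ have disjoint interiors and
$$\sum_Wm(F^nW)=\Lambda^nm(J). \tag{8}$$
As in (7), the sums $\Sigma_n=\sum_W|F^nW|^\alpha$ satisfy
$$\Sigma_{n+1}\le2\theta\Sigma_n+\Lambda^{n+1}m(J)/c.$$
Hence $\Sigma_n\le2\Lambda^nm(J)/c$ for large $n$.

The terms of (8) with $|F^nW|\le d$ total at most $Hd^{\gamma-\alpha}\Sigma_n$. Choose $d>0$ with $Hd^{\gamma-\alpha}\le c/4$; this choice is independent of $J$. For large $n$, at least $\Lambda^nm(J)/2$ of the intervals $F^nW$ then have length greater than $d$.

Let $m'$ be a nonzero finite nonatomic measure with $f^*m'\le\lambda(f)m'$. It has full support, so $c'=\inf_{|K|\ge d}m'(K)>0$. Since $m'(W)\ge\Lambda^{-n}m'(F^nW)$, we obtain $m'(J)\ge c'm(J)/2$. Thus every such $m'$ dominates a positive multiple of $m$.

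Let $t$ be maximal with $m'\ge tm$. The measure $m'-tm$ satisfies the same inequality as $m'$, so by maximality it is zero. Lemma 1 now gives Theorem A(2). ∎

### 4.4. Sharpness

The example is modelled on the maps without measures of maximal entropy in [Buz, Ru]. Fix a large $\sigma\ge3$, and then a large integer $n_0$. Let $\varphi:I\to I$ be the increasing homeomorphism whose derivative is proportional to $x^{k+1}(1-x)^{k+1}$. Define $f$ as follows.

- On $[0,b_1]$, where $b_1=(k+2)\sigma^{-r}$, put $f(x)=1-(1-x/b_1)^{k+2}$. Let $b_n$ be the $n$-th preimage of $1$ under this branch. Since $f'(0)=\sigma^r$, we have $b_n=O(\sigma^{-rn})$.
- On $[b_1,1-\frac1{n_0}]$, let $f$ decrease from $1$ to $0$ by an affine copy of $\varphi$.
- For $n\ge n_0$, divide $[1-\frac1n,1-\frac1{n+1}]$ into $a_n=2\lceil\sigma^n/n^3\rceil$ equal laps. Map them alternately up and down onto $[0,b_n]$ by affine copies of $\varphi$. Put $f(1)=0$.

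The laps in the last item have length $\ell_n\asymp n\sigma^{-n}$, so $b_n/\ell_n^r\to0$. Derivatives of orders $1,\dots,k+1$ vanish at the junctions. Hence $f$ is $C^r$, also in the usual sense when $r$ is an integer. For large $\sigma$ and $n_0$ we have $\|f'\|_\infty=f'(0)$, so $R(f)=r\log\sigma$.

Suppose that $f^*m=sm$ for a nonatomic probability measure $m$. Then $s>0$ and $m([0,b_n])=s^{-n}$. Adding the masses of all laps gives
$$1=\frac2s+\sum_{n\ge n_0}a_ns^{-n-1}.$$
The right side is infinite for $s<\sigma$. It is less than $1$ for $s\ge\sigma$, provided $n_0$ is large. So $f$ has no semiconjugacy to a map of constant slope.

Since $f^{n+1}$ has an $a_n$-horseshoe, $h(f)\ge\log\sigma$. Theorem A(1) forces equality.

It remains to show that $f$ is leo. Let $\hat f$ be the induced map that sends each open lap onto $(0,1)$, using $f$ or $f^{n+1}$. Its branches have negative Schwarzian derivative. They therefore do not decrease hyperbolic (cross-ratio) length, measured in the lap and in $(0,1)$ respectively.

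All laps except the first have uniformly bounded hyperbolic length in $(0,1)$. On these laps, $\hat f$ consequently expands the hyperbolic metric of $(0,1)$ by a uniform factor greater than one. On the first lap it does not contract that metric.

Suppose that all $\hat f$-iterates of a nondegenerate compact interval lie inside open laps. They lie outside the first lap infinitely often. At those times their hyperbolic lengths are bounded and also tend to infinity, which is absurd. So some iterate contains a lap endpoint or $1$. A later iterate contains $0$, and a still later one equals $I$. ∎

## 5. Arbitrary continuous mixing maps

Let $f$ be mixing, with $\lambda=\lambda(f)<\infty$, and put $X=(0,1)$. Then $f$ is not constant on any interval, and $\lambda>1$. For every nondegenerate interval $U$ and compact $K\subset X$, we have $K\subset\operatorname{int}f^nU$ for all large $n$. Interiors are taken in $\mathbb R$.

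Call $x\in X$ a *crossing point* if $f$ takes values both above and below $f(x)$ in every neighbourhood of $x$. For $\phi\ge0$ on $X$, put
$$L\phi(y)=\sum_{x\text{ crossing},\ f(x)=y}\phi(x).$$
Write $\mu\mapsto\mu L$ for the dual action on measures. A function has only countably many local extreme values, so $\mu L=f^*\mu$ for nonatomic $\mu$.

If $U\subset X$ is an open interval and $y\in\operatorname{int}fU$, then $U$ contains a crossing preimage of $y$. Indeed, take $a,b\in U$ with $f(a)<y<f(b)$. In the segment between $a$ and $b$, the closures of $\{f<y\}$ and $\{f>y\}$ cover the segment, so they meet. Two properties follow.

- **(L1)** $L$ preserves lower semicontinuity.
- **(L2)** $L^n1_U\ge1$ on $\operatorname{int}f^nU$. Hence $\mu L\le s\mu$ implies $\mu(\operatorname{int}f^nU)\le s^n\mu(U)$.

By (L2), a nonzero measure with $\mu L\le s\mu$ that is finite on one open interval is locally finite on $X$ and has full support. It is finite if $f$ is leo.

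Fix an open interval $U$ with closure $K\subset X$. Call $f$ **recurrent** if
$$\sum_{n\ge0}\lambda^{-n}L^n1_U(y)=\infty\quad\text{for every }y\in X.$$
By (L2) this does not depend on $U$.

For a Markov map, take $U$ to be a partition interval. On $U$, the function $L^n1_U$ equals the corresponding diagonal entry of the $n$-th power of the transition matrix. By (L2), our definition therefore agrees with Vere-Jones recurrence.

**Lemma 4.** *For every $t>\lambda$, the compact set*
$$E=\{y\in K:\ L^n1_U(y)\le t^n\text{ for all }n\ge1\}$$
*is uncountable.*

*Proof.* Compactness follows from (L1). Suppose that $E=\{e_1,e_2,\dots\}$ is countable, possibly finite or empty. We construct a random backward orbit that rarely comes near $E$, and deduce that $h(f)\ge\log t$.

Choose disjoint compact intervals $K_0,K_1\subset K$ and an integer $p$ with $K\subset\operatorname{int}f^pK_a$ for $a=0,1$. Fix $\varepsilon>0$ and integers $\ell_i\ge\max\{p,2^i/\varepsilon\}$.

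For each $i$ there are an open neighbourhood $V_i$ of $e_i$ and a symbol $a_i\in\{0,1\}$ such that
$$x\in V_i,\quad f^jx\in V_i,\quad p\le j\le\ell_i\quad\Longrightarrow\quad f^{j-p}x\notin K_{a_i}. \tag{9}$$
Otherwise, shrinking $V_i$ would give, for both $a=0,1$, an integer $j_a\ge p$ with $f^{j_a}e_i=e_i$ and $f^{j_a-p}e_i\in K_a$. Two distinct points of one periodic orbit would then have the same image under $f^p$, which is impossible.

Finitely many of these sets, say $V_1,\dots,V_d$, cover $E$. Let $V$ be their union.

Every $y\in K\setminus V$ has, for some $n(y)\ge1$, a finite set $A(y)\subset U\cap f^{-n(y)}(y)$ with more than $t^{n(y)}$ points. Crossing preimages persist when $y$ moves slightly, and $K\setminus V$ is compact. So we can choose these sets with $n(y)\le n_*$ and with their points more than $\delta$ apart, for constants $n_*\ge p$ and $0<\delta<\operatorname{dist}(K_0,K_1)$.

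Start at a fixed point of our choice in $K$, at time $0$. From the current point $y$, move backwards as follows.

- If $y\notin V$, move to a uniformly random point of $A(y)$. This takes time $n(y)$.
- If $y\in V$, let $i$ be least with $y\in V_i$. Toss a fair coin $a\in\{0,1\}$ and move to a preassigned $f^p$-preimage of $y$ in $K_a$. This takes time $p$ and is a *coin move of type $i$*.

Stop when the elapsed time first reaches or exceeds an integer $T$.

By (9), if a type $i$ move has outcome $a_i$, the next type $i$ move starts more than $\ell_i$ time units after it starts. So at most $T/\ell_i+1$ moves of type $i$ have outcome $a_i$. Each coin is independent of the past, so the expected number of type $i$ moves is at most $2(T/\ell_i+1)$.

For large $T$, the expected total number of coin moves is thus at most $2\varepsilon T+2d\le3\varepsilon T$. With probability at least $\frac12$, there are at most $6\varepsilon T$ coin moves. Each run with this property has probability at most $t^{-(1-6p\varepsilon)T}$. Hence at least
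$$\frac{t^{(1-6p\varepsilon)T}}{2n_*}$$
distinct runs end at a common time $T'\in[T,T+n_*)$.

Two of these runs first differ at a move with a common starting point and a common duration. Their endpoints are therefore $(T',\delta)$-separated. Letting $T\to\infty$ gives $h(f)\ge(1-6p\varepsilon)\log t$. For small $\varepsilon$ this contradicts $t>\lambda$. ∎

### Proof of Theorem C

**(1)** Take $\lambda<t<s$ and a nonatomic probability measure $\nu$ on $E$. As in [VJ, BR], form the potential
$$m=\sum_{n\ge0}s^{-n}\nu L^n.$$
It is nonatomic, finite on $U$, and satisfies $mL\le sm$. So it is locally finite with full support, and finite if $f$ is leo. Its distribution function based at $\frac12$ is a homeomorphism from $I$ onto an extended interval. As in Lemma 1, the conjugate map is $s$-Lipschitz.

Conversely, suppose that an $s$-Lipschitz conjugate exists. Deleting the two outer branches of a $p$-horseshoe of $f^n$, with $p\ge3$, leaves a horseshoe on a compact subinterval of $X$. That interval has finite length in the model, so $p-2\le s^n$. Apply this to iterates of horseshoes. By (F1), $s\ge\lambda$.

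**(2)** We may assume $\varepsilon<1$. Choose $\lambda<t<s<\lambda+\varepsilon$ with $s(1-\varepsilon)<\lambda$. With $p$ as in the proof of Lemma 4, consider the compact set
$$E'=\{x\in K:\ L^n1_U(x)\le t^{n+p}\text{ for all }n\ge1\}.$$
By (L2), it contains two $f^p$-preimages of every point of $E$. At least one of the two is nonperiodic. So the nonperiodic points of $E'$ form an uncountable Borel set, which contains a Cantor set.

The graph of each $f^n$ is nowhere dense in the square of that Cantor set. By Mycielski's theorem [Ke, 19.1], there is a smaller Cantor set $C$ no two distinct points of which are related by these graphs. Thus $f^nC\cap C=\emptyset$ for all $n\ge1$, and the sets $f^{-n}C$ are pairwise disjoint.

Take a nonatomic probability measure $\nu$ on $C$, and put $m_j=\sum_{n\ge j}s^{-n}\nu L^n$. These measures are finite, and
$$f^*m_j=s\,m_{j+1}=s\,m_j|_{I\setminus f^{-j}C}.$$

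Some $j$ satisfies $m_{j+1}(I)>(1-\varepsilon)m_j(I)$. Otherwise $\nu L^n(I)=O\big((s(1-\varepsilon))^n\big)$, and the potential would converge with a parameter below $\lambda$, contradicting (1). Apply Lemma 1 to the normalization of this $m_j$.

**(3)** Take potentials from (1) with $s\downarrow\lambda$, normalized to give $U$ mass $1$. By (L2), a subsequence converges vaguely on $X$ to a locally finite measure $m$ with $m(K)\ge1$. By (L1), $mL\le\lambda m$.

Put $\xi=\lambda m-mL\ge0$. Iteration gives
$$m\ge\sum_{n\ge0}\lambda^{-n-1}\xi L^n.$$
Since $m(U)<\infty$, recurrence forces $\xi=0$.

Suppose $m$ has an atom. Its iterated crossing preimages are also atoms. By (L2), it has two distinct such preimages of the same order, so some atom $x$ is nonperiodic. The measures $\delta_xL^n$ are then carried by pairwise disjoint sets, and $m\ge m(\{x\})\lambda^{-n}\delta_xL^n$ for each $n$. Recurrence gives $m(U)=\infty$, a contradiction.

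So $m$ is nonatomic and $f^*m=\lambda m$. Its distribution function is the required conjugacy. ∎

## 6. Every analytic set is a set of slopes

The set $\mathcal S(f)$ is always analytic. Indeed, it is the projection of the Borel set of pairs $(\psi,s)$, with $\psi$ a homeomorphism, such that $\psi f\psi^{-1}$ is $s$-Lipschitz and has variation $s$.

For the converse we use window perturbations, as introduced in [BB], and the following criterion.

> **Theorem** ([Bo]; [BB, Theorem 3]). A mixing countably piecewise monotone Markov map of finite entropy is conjugate to a map of constant slope $s>1$ if and only if its transition matrix has a nonzero nonnegative summable eigenvector with eigenvalue $s$. The partition may be *slack*: the map may have finitely many laps on each element, and transitions are then counted with multiplicity.

### 6.1. A family of Markov maps

Let $T$ be the map with the three full branches $3x$, $2-3x$ and $3x-2$. For a word $w$ in $\{0,1,2\}$, let $[w]$ be its closed cylinder interval. For $v\ge3$, let $B_v=1\,0^{v-2}\,2$, a word of length $v$.

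Let $a=(a_{vv'})_{v,v'\ge3}$ be a matrix of nonnegative integers. On each *window* $D_{vv'}=[B_vB_{v'}]$, replace $T$ by a zigzag with $1+2a_{vv'}$ equal affine laps onto $TD_{vv'}$, keeping the endpoint values. The windows have disjoint interiors and their diameters tend to zero. So the resulting map $f$ is continuous.

Let $P_0$ be the closure of the set of endpoints of the cylinders $[w]$, where $w$ is a subword of some $B_vB_{v'}$. Such a word has at most four nonzero symbols. Every point of $P_0$ therefore has a $T$-itinerary ending in $0^\infty$ or $2^\infty$, and $P_0$ is countable.

The set $P_0$ is $T$-invariant. It misses the interiors of the windows, since no $B_vB_{v'}$ is a proper prefix of such a subword. Thus $f=T$ on $P_0$, and the components $Q$ of $I\setminus P_0$ form a slack Markov partition. Its transition matrix $M$ satisfies
$$f^*\mu(Q)=\sum_{Q'}M_{QQ'}\,\mu(Q')$$
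for every nonatomic $\mu$.

All slopes of $f$ have modulus at least $3$. So every nondegenerate interval has an iterate meeting $P_0$, and then an iterate containing $0$ or $1$. Since $f=T$ on the cylinders $[0]$ and $[2]$, the map $f$ is leo.

For $z=1/s$, define
$$A_z(v,v')=2z^va_{vv'},\qquad b_z(v)=z^v,\qquad\Phi(z)=3z+\sum_{n\ge1}\|A_z^nb_z\|_1.$$

**Lemma 5.** *Suppose that $\Phi(1/4)<1$ and that $\Phi(z)=\infty$ for $z>1/4$. Then $s\in\mathcal S(f)$ if and only if $s\ge4$ and $A_zu=u$ has a nonzero nonnegative summable solution. Moreover $h(f)\le\log4$, and if equality holds then $f$ is transient.*

*Proof.* For nonatomic $\mu$ and an interval $Q$ with endpoints in $P_0$,
$$f^*\mu(Q)=T^*\mu(Q)+\sum_{\operatorname{int}D_{vv'}\subset Q}2a_{vv'}\,\mu(TD_{vv'}). \tag{10}$$

Suppose that $f^*m=sm$ for a nonatomic probability measure $m$, and put $y_v=m([B_v])$. All windows lie in $[1]$, so $m([iw])=z\,m([w])$ for $i\in\{0,2\}$. Applying (10) to $[B_v]$ and to $I$ gives
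$$y=b_z+A_zy,\qquad3z+\|A_zy\|_1=1.$$
The nonnegative solutions of the first equation are $y=\sum_{n\ge0}A_z^nb_z+u$, where $u\ge0$ and $A_zu=u$. The second equation then reads
$$\Phi(z)+\|u\|_1=1.$$
This forces $s\ge4$ and $0<\|u\|_1<\infty$.

Conversely, let $s\ge4$. Suppose that $u\ge0$ satisfies $A_zu=u$ and
$$\Delta:=1-\Phi(z)-\|u\|_1\ge0.$$
Define $y$ from $u$ as above. Choose a nonatomic measure $\xi$ with mass $A_z(v,v')y_{v'}$ on each $D_{vv'}$, mass $\Delta$ on $[11]$, and no other mass. Its total mass is $1-3z$. Hence
$$\mu=\sum_{n\ge0}z^n(T^*)^n\xi$$
is a probability measure, and $\mu=\xi+zT^*\mu$.

Again $\mu([iw])=z\mu([w])$ for $i\in\{0,2\}$. It follows that $\mu([B_v])=y_v$, and then that $\xi(D_{vv'})=2za_{vv'}\mu(TD_{vv'})$. So (10) becomes
$$z\,f^*\mu(Q)=\mu(Q)-\xi(Q\cap[11]). \tag{11}$$

Given a nonzero summable solution $u$, scale it so that $\Delta=0$. By (11), $(\mu(Q))_Q$ is a summable eigenvector of $M$ with eigenvalue $s$. The quoted theorem gives $s\in\mathcal S(f)$, once we know that the entropy is finite.

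To bound the entropy, take $s=4$ and $u=0$. By (11), the vector $(\mu(Q))_Q$ is subinvariant for $M/4$ but not invariant. In particular $(f^n)^*\mu(I)\le4^n$. Applying Lemma 1 and (F2) to $\sum_n t^{-n}(f^n)^*\mu$, for each $t>4$, gives $h(f)\le\log4$.

If equality holds, then $4$ is the Perron value of $M$ [BB]. For a recurrent matrix, every subinvariant vector at the Perron value is invariant [VJ, Theorem 4.1]. So $M$ is transient. ∎

### 6.2. Encoding an analytic set

Here a *tree* is a set $\mathcal T$ of nonempty finite sequences of natural numbers that is closed under taking nonempty initial segments. Write $|t|$ for the length of a node and $t^-$ for its parent. Write $t\prec x$ if $t$ lies on the infinite branch $x$.

Every analytic $S\subset[4,\infty)$ has a Souslin representation
$$S=\bigcup_x\bigcap_{t\prec x}[c_t,d_t],$$
where $x$ runs over the infinite branches of a tree, and the compact intervals $[c_t,d_t]\subset[4,\infty)$ decrease along branches. To obtain one, write $S$ as the projection of a closed subset of $[4,\infty)\times\mathbb N^{\mathbb N}$. Then use nested products of dyadic intervals and cylinders that meet this closed set.

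We now choose the matrix $a$. All unspecified entries are zero.

For odd $v\ge5$, put $a_{v3}=\lfloor4^v/v^2\rfloor$. These entries contribute less than $1/32$ to $\Phi(1/4)$, and they make $\Phi(z)$ infinite for $z>1/4$. They also give $a_{v3}$-horseshoes for $f^{v+3}$, so $h(f)\ge\log4$.

To each node $t$ we assign even indices $M_t,N_t\ge4$, all distinct, and positive entries
$$a_{M_tN_t}=q_t,\qquad a_{N_{t^-}N_t}=p_t\quad(\text{the latter for }|t|\ge2).$$
For $|t|=1$, put $L_t=0$ and $\Pi_t=1$. Otherwise put
$$L_t=L_{t^-}+N_{t^-},\qquad\Pi_t=2p_t\Pi_{t^-}.$$

Enumerate the nodes as $t_1,t_2,\dots$, with ancestors before descendants. For $t=t_i$, make the following choices in order.

1. If $|t|\ge2$, choose $p_t$ so that $1\le\Pi_t/(2^{|t|}d_t^{L_t})\le2$. This is possible because choice 3 for the parent ensures $2\Pi_{t^-}\le4^{N_{t^-}}\le d_t^{L_t}$.
2. Choose $M_t\ge2L_t$ so large that $Y_t:=2^{-|t|}\Pi_t\,c_t^{M_t-L_t}\ge1$. Put $q_t=\lceil Y_t\rceil$.
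3. Choose $N_t$ so large that $4^{N_t}\ge2\Pi_t$ and that the paths of $A_{1/4}$ ending at $N_t$ contribute at most $2^{-i-3}$ to $\Phi(1/4)$. There are finitely many such paths, and their total contribution is $4^{-N_t}$ times a number already determined.

No path of positive length ends at an index $M_t$. Hence
$$\Phi(1/4)\le\tfrac34+\tfrac1{32}+\tfrac18<1.$$
So Lemma 5 applies, and $f$ is transient with entropy $\log4$.

Fix $s\ge4$. A nonnegative solution of $A_zu=u$ vanishes outside the indices $M_t$ and $N_t$. The remaining equations are
$$u(M_t)=2q_tz^{M_t}u(N_t),\qquad\omega(t)=\sum_{t'\text{ child of }t}\omega(t'),$$
where $\omega(t):=\Pi_tz^{L_t}u(N_t)$.

Thus solutions correspond to measures $\omega$ on the space of infinite branches that are finite on each cylinder. Under this correspondence,
$$\|u\|_1=\int\sum_{t\prec x}\pi_t\,d\omega(x),\qquad\pi_t=\frac{1+2q_tz^{M_t}}{\Pi_tz^{L_t}}.$$
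A nonzero summable solution therefore exists if and only if $\sum_{t\prec x}\pi_t<\infty$ for some branch $x$. For sufficiency, take $\omega$ to be a point mass.

By choices 1 and 2, for $|t|\ge2$ and with absolute implied constants,
$$\pi_t\asymp2^{-|t|}\Big[(s/d_t)^{L_t}+(c_t/s)^{M_t-L_t}\Big].$$
Along a branch, $L_t/|t|\to\infty$, because the indices $N_t$ are distinct. Also $M_t-L_t\ge L_t$, and the intervals $[c_t,d_t]$ are nested. Hence the series converges exactly when $s\in[c_t,d_t]$ for all $t\prec x$.

By Lemma 5, $\mathcal S(f)=S$.

### 6.3. Linearizability is not Borel

Carry out the construction once for the full tree, with $c_t=d_t=4$. For any subtree $\mathcal T$, set the entries $p_t$ and $q_t$ to zero for $t\notin\mathcal T$, and call the resulting map $f_{\mathcal T}$.

The analysis above still applies. Each $f_{\mathcal T}$ is leo and transient, with entropy $\log4$. It is linearizable if and only if $\mathcal T$ has an infinite branch.

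The space of trees is compact in the product topology. The assignment $\mathcal T\mapsto f_{\mathcal T}$ is continuous in the uniform norm, because the window diameters tend to zero. The trees with an infinite branch form a complete analytic set, which is not Borel [Ke, 27.1]. Hence the linearizable maps are not a Borel subset of the compact family $\{f_{\mathcal T}\}$. This completes the proof of Theorem D. ∎
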